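# BOUNDED PROJECTIONS ONTO HARMONIC FOCK AND BERGMAN SPACES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $n\ge 3$, $1\le p<\infty$ and $p\ne2$. For an arbitrary radial weight on $\mathbb R^n$ or on its unit ball, we prove that the harmonic functions are complemented in the weighted $L^p$ space if and only if the domain is the ball and the weight is doubling. In particular, the harmonic Fock projection is bounded only for $p=2$, which disproves a conjecture of Vujadinović. We then measure the failure by polynomial weights. The admissible losses are determined exactly for all $p$ when $n=3$, and in the Stein–Tomas range for all $n$. In general their infimum is the critical Bochner–Riesz index of $\mathbb R^{n-1}$.

## 1. INTRODUCTION

The $L^p$ theory of holomorphic Fock spaces rests on the boundedness of the orthogonal projection; see [6] and [11], and [3] for Gaussian weights with polynomial factors. The harmonic Fock space was studied by Engliš [8], who computed its reproducing kernel. Vujadinović [22] conjectured that the harmonic Fock projection behaves in every dimension like the holomorphic one. Here we show that this is false in every dimension above two, and that no other projection and no other radial weight can repair it. We also find the estimates that replace the conjectured one.

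We fix $n\ge3$ and put
$$d=n-1,\qquad \lambda=\frac{n-2}{2}.$$
Let $P$ be the orthogonal projection of $L^2(\mathbb R^n,e^{-|x|^2}dx)$ onto its subspace of harmonic functions. After a dilation, the conjecture in [22] states that, for $1\le p<\infty$ and $\beta>0$,
$$P\text{ is bounded on }L^p(\mathbb R^n,e^{-\beta|x|^2}dx)\iff \beta=p/2. \tag{1.1}$$
The necessity of $\beta=p/2$ and the planar case are proved there. Sufficiency is also asserted there for all even $n$, but for $n\geq4$ the argument has a gap; see Section 5.1.

To state the general result, let $\rho=1$ or $\rho=\infty$. By a *radial weight* we mean a measurable function $\omega\ge0$ on $[0,\rho)$ such that $d\nu(r)=\omega(r)r^{n-1}dr$ has finite moments of all orders and
$$\widehat\nu(r):=\nu([r,\rho))>0,\qquad 0\le r<\rho .$$
Let $L^p_\omega$ be the Lebesgue space of $\omega(|x|)\,dx$ on $\{|x|<\rho\}$, and let $b^p_\omega$ be its closed subspace of harmonic functions. We call $\omega$ *doubling* if $\rho=1$ and $\widehat\nu(r)\le C\,\widehat\nu(\frac{1+r}2)$. Our first result (Theorem 3.3) is that, for $1\le p<\infty$ and $p\neq2$,
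$$b^p_\omega\text{ is complemented in }L^p_\omega\iff\omega\text{ is doubling}. \tag{1.2}$$
In particular, $b^p_\omega$ is never complemented when $\rho=\infty$.

The study of projections onto weighted harmonic spaces goes back to Shields and Williams [18] in the disc. In higher dimensions, see [7] for power weights and [16] for the connection with duality. The doubling class is the one used by Peláez and Rättyä [15] for holomorphic Bergman projections. The necessity in (1.2) has no counterpart in the plane, where Gaussian weights [11] and exponential weights on the disc [4] admit bounded projections.

For $\alpha$ real and $1\le p\le\infty$, let $L^p_\alpha$ be the space with norm
$$\|f\|_{p,\alpha}=\big\|f(x)e^{-|x|^2/2}(1+|x|)^\alpha\big\|_{L^p(\mathbb R^n)},$$
and put
$$\delta(p)=d\,\Big|\frac1p-\frac12\Big|-\frac12 .$$
Our second result (Theorem 4.3) shows that the boundedness of $P:L^p_{\alpha+s}\to L^p_\alpha$ is equivalent to a classical oscillatory integral estimate on $\mathbb R^d$. For $p\ne2$ it yields
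$$P:L^p_{\alpha+s}\to L^p_\alpha\text{ is bounded}\iff s>0\text{ and }s\ge\delta(p), \tag{1.3}$$
provided that $n=3$ or $|1/p-1/2|\ge1/n$. In the remaining cases we prove the necessity in (1.3) but not the sufficiency. We show instead that, apart from the endpoint, the sufficiency is equivalent to the Bochner–Riesz conjecture on $\mathbb R^d$.

The obstruction behind (1.2) is the Besicovitch set, used as in Fefferman's theorem on the ball multiplier [9]. That theorem was transferred to spherical harmonics by Bonami and Clerc [1]; see also Marzo [12]. Their rescaling cannot detect a band of degrees whose relative width tends to zero, and such bands are the ones that occur here. In Section 2 we therefore work directly on the sphere. We prove (1.2) in Section 3 and estimate $P$ in Section 4. Section 5 contains the consequences for

- Gaussian measures;
- the sharp loss (1.3);
- Bochner–Riesz means;
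- duality.

*Constants.* The letters $C$ and $c$ stand for positive constants that may depend on $n$, the exponents and the weight, and may change from line to line. We abbreviate $X\le CY$ to $X\lesssim Y$, and a two-sided estimate to $X\approx Y$.

## 2. MULTIPLIERS ON THE SPHERE

In this section we prove a sufficient condition and a necessary condition for $L^p$ multipliers of spherical harmonic expansions.

Let $S$ be the unit sphere of $\mathbb R^n$ with its surface measure. Let $\Pi_k$ be the orthogonal projection onto the space $\mathcal H_k$ of spherical harmonics of degree $k$. Its kernel is $Z_k(\cos\theta)$, where $\theta$ is the geodesic distance. We have $|Z_k|\le Z_k(1)$ and
$$Z_k(1)=c_n\frac{(k+\lambda)\Gamma(k+2\lambda)}{k!}. \tag{2.1}$$
By [21, Theorem 8.21.13], for $1/k\le\theta\le\pi/2$,
$$Z_k(\cos\theta)=c_n'\Big(\frac{k}{\sin\theta}\Big)^{\lambda}\Big\{\cos\Big((k+\lambda)\theta-\frac{\lambda\pi}2\Big)+O\Big(\frac1{k\theta}\Big)\Big\}. \tag{2.2}$$

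For a sequence $m$, let $\|m\|_{M_p}$ be the norm of $T_m=\sum m(k)\Pi_k$ on $L^p(S)$. It dominates $\sup|m(k)|$ and is unchanged when $p$ is replaced by the conjugate index $p'$.

**Lemma 2.1.** *If $m$ is smooth on $[0,\infty)$ and rapidly decreasing together with its derivatives, then*
$$\|m\|_{M_p}\lesssim\int_0^\infty(1+x)^d|m^{(d+1)}(x)|\,dx,\qquad 1\le p\le\infty .$$

*Proof.* The Cesàro means of order $d$ are uniformly bounded on every $L^p(S)$; see [5, Section 2.4]. Summation by parts writes $T_m$ as a combination of these means. The $k$-th coefficient is, up to sign, $\binom{k+d}{k}$ times the forward difference of $m$ of order $d+1$ at $k$. That difference is at most $C\int_k^{k+d+1}|m^{(d+1)}|$ in absolute value. $\square$

We use two systems of coordinates on $S$. The first is
$$(\sigma,y)\mapsto\big(\sqrt{1-|y|^2}\cos\sigma,\ \sqrt{1-|y|^2}\sin\sigma,\ y\big),\qquad y\in\mathbb R^{d-1},\ |y|<1 .$$
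Here the surface measure is $d\sigma\,dy$, and
$$\Delta_S=\frac{\partial_\sigma^2}{1-|y|^2}+\sum_{i,j}\partial_{y_i}(\delta_{ij}-y_iy_j)\partial_{y_j}. \tag{2.3}$$
The second is the central projection
$$\kappa_h(u)=\frac{(hu,1)}{\sqrt{1+h^2|u|^2}},\qquad u\in\mathbb R^d .$$
It sends segments to arcs of great circles, and on a fixed bounded set it multiplies lengths by $h(1+O(h^2))$.

For $0<w<h$ consider the two tubes
$$T=\{|\sigma|\le h/4,\ |y|\le w\},\qquad T'=\{|\sigma-2h|\le h/4,\ |y|\le w\}.$$

**Lemma 2.2.** *There is $h_0=h_0(n)\in(0,1/10)$ with the following property. Given $\epsilon>0$, there is $\delta_0>0$ such that, whenever $h\le h_0$ and $w\le\delta_0h$, one can find rotations $U_1,\dots,U_J$ for which the sets $U_iT'$ are disjoint and*
$$\Big|\bigcup_iU_iT\Big|\le\epsilon J|T|.$$

*Proof.* By the Besicovitch construction [20, Chapter X, Theorem 1], for any $\epsilon'>0$ there are finitely many planar rectangles $R_l$ of length $1$ and common width at most $1$, with unit vectors $v_l$ along their long sides, such that the sets $R_l+2v_l$ are disjoint and $|\bigcup R_l|\le\epsilon'\sum|R_l|$. We may assume that their centers lie in the unit square. Indeed, group the rectangles by the lattice square containing the center. The unions of the groups have bounded overlap, so some group satisfies the same inequality with $C\epsilon'$.

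Put $B_l=R_l\times[0,1]^{d-2}$ and $\delta=w/h$. In the central cross-section of $B_l$ orthogonal to $v_l$, choose points that are at least $4\delta$ from each other and from the boundary. For small $\delta$ we can choose at least $c|R_l|\delta^{1-d}$ of them. To each such point $u$ associate a rotation $U$ that takes the origin of the $(\sigma,y)$ coordinates to $\kappa_h(u)$, and takes $\partial_\sigma$ to the direction of the curve $t\mapsto\kappa_h(u+tv_l)$.

If $h_0$ is small, then $\kappa_h^{-1}(UT)$ and $\kappa_h^{-1}(UT')$ lie at distance less than $2\delta$ from the segments $u+[-\frac13,\frac13]v_l$ and $u+[\frac53,\frac73]v_l$, respectively. Thus $UT\subset\kappa_h(B_l)$ and $UT'\subset\kappa_h(B_l+2v_l)$, and all the sets $UT'$ are disjoint. Finally,
$$\Big|\bigcup UT\Big|\lesssim h^d\Big|\bigcup R_l\Big|\le\epsilon'h^d\sum|R_l|\lesssim\epsilon'J|T|. \qquad\square$$

The next proposition says that a multiplier, viewed on a scale much shorter than the degree, has a gap in its Fourier spectrum. It assumes no smoothness or decay, and the scale $1/h_j$ may stay bounded.

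**Proposition 2.3.** *Let $1\le p<\infty$, $p\ne2$, and let $\sup_j\|m_j\|_{M_p}<\infty$. Let $N_j$ be positive integers and $0<h_j\le h_0$, with $N_jh_j\to\infty$. Suppose that the measures*
$$\mu_j=h_j\sum_{k\ge0}m_j(k)\,\delta_{h_j(k-N_j)}$$
*converge vaguely on $\mathbb R$ to $\mu$. Then the tempered distribution $\widehat\mu(t)=\int e^{it\tau}d\mu(\tau)$ vanishes on $(\frac74,\frac94)$.*

*Proof.* Note that the masses $|\mu_j|([\tau,\tau+1])$ are uniformly bounded. By duality we may assume $p<2$. We may also assume that $h_j$ converges. We drop the index $j$ and put
$$w=\sqrt{h/N},\qquad V=hw^{d-1}\approx|T|,$$
so that $w/h\to0$. Fix real functions $\phi\in C_c^\infty(-\frac14,\frac14)$ and $\psi\in C_c^\infty(\frac74,\frac94)$. Fix also a nonzero smooth function $\chi\ge0$ on $\mathbb R^{d-1}$ supported in $|z|\le\frac12$. Define
$$F=e^{i(N+\lambda)\sigma}\phi(\sigma/h)\chi(y/w),\qquad G=e^{i(N+\lambda)\sigma}\psi(\sigma/h)\chi(y/w).$$
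These functions are supported in $T$ and $T'$, respectively. We compute the limit of $V^{-1}\langle T_mF,G\rangle$ in two ways.

First, take the rotations of Lemma 2.2 and put $F_i=F\circ U_i^{-1}$ and $G_i=G\circ U_i^{-1}$. The operator $T_m$ commutes with rotations. By the Marcinkiewicz–Zygmund theorem, it acts with the same norm on $\ell^2$-valued functions. Hence Hölder's inequality gives
$$
\begin{aligned}
J|\langle T_mF,G\rangle|&\lesssim\Big\|\Big(\sum|F_i|^2\Big)^{1/2}\Big\|_p\,\Big\|\Big(\sum|G_i|^2\Big)^{1/2}\Big\|_{p'}\\
&\lesssim(\epsilon JV)^{\frac1p-\frac12}(JV)^{\frac12}(JV)^{\frac1{p'}}=\epsilon^{\frac1p-\frac12}JV .
\end{aligned}
$$
Since $\epsilon$ is arbitrary, we obtain
$$V^{-1}\langle T_mF,G\rangle\to0. \tag{2.4}$$

Next, we compute the individual terms $\langle\Pi_kF,G\rangle$. By (2.3),
$$|(\Delta_S+N(N+2\lambda))F|\lesssim N^2w^2+N/h+h^{-2}+w^{-2}\lesssim N/h,$$
and the same holds for $G$. The eigenvalue of $-\Delta_S$ on $\mathcal H_k$ is $k(k+2\lambda)$, which differs from $N(N+2\lambda)$ by at least $N|k-N|$. Therefore
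$$\sum_{h|k-N|>K}|\langle\Pi_kF,G\rangle|\lesssim V/K^2,\qquad K\geq1. \tag{2.5}$$

Now let $\tau=h(k-N)$ stay bounded. Take points $(ha,wz)\in\operatorname{supp}G$ and $(ha',wz')\in\operatorname{supp}F$, and put $t=a-a'\in(\frac32,\frac52)$. Their distance $\theta$ satisfies
$$\cos\theta=\sqrt{1-w^2|z|^2}\sqrt{1-w^2|z'|^2}\,\cos ht+w^2z\cdot z'.$$
Since $Nw^2=h$ and $Nw^4/h^3=1/(Nh)\to0$, it follows that
$$(k+\lambda)\theta=(N+\lambda)ht+\tau t+q+o(1),$$
where
$$q=\frac{h}{\sin ht}\Big(\frac{|z|^2+|z'|^2}{2}\cos ht-z\cdot z'\Big).$$
Moreover,
$$\Big(\frac{k}{\sin\theta}\Big)^\lambda=\frac hV\Big(\frac{h}{\sin ht}\Big)^\lambda(1+o(1)).$$

Insert these relations in (2.2) and write the cosine as a sum of two exponentials. In one of them the phase $(N+\lambda)ht$ cancels against that of $F\overline G$. In the other it doubles, and the resulting integral is negligible by the Riemann–Lebesgue lemma. Thus, uniformly for bounded $\tau$,
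$$\langle\Pi_kF,G\rangle=hV\big(\gamma(\tau)+o(1)\big), \tag{2.6}$$
where
$$\gamma(\tau)=\iint e^{i\tau(a-a')}\Theta(a-a')\psi(a)\phi(a')\,da\,da'.$$
Here $\Theta(t)$ is a nonzero constant times the limit of
$$\Big(\frac h{\sin ht}\Big)^\lambda\iint e^{iq}\chi(z)\chi(z')\,dz\,dz'.$$
The function $\Theta$ is smooth on $(\frac32,\frac52)$. It has no zeros there, because $|q|\le\frac12$.

Since $\gamma$ is a Schwartz function, (2.5) and (2.6) show that $V^{-1}\langle T_mF,G\rangle\to\int\gamma\,d\mu$. By (2.4) this integral is zero. Letting $\phi$ run through an approximate identity, we find that $\widehat\mu$ annihilates $\Theta\psi$ for every $\psi$. This proves the proposition. $\square$

## 3. COMPLEMENTED SPACES OF HARMONIC FUNCTIONS

In this section we prove (1.2). We write $f_r(\xi)=f(r\xi)$ for $\xi\in S$, and $M(x)=\int r^xd\nu(r)$. We need one known fact about moments [14, Lemma 2.1]: when $\rho=1$, the weight is doubling if and only if $M(x)\lesssim M(2x)$, and in that case
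$$M(x)\approx\widehat\nu(1-1/x),\qquad x\ge1. \tag{3.1}$$

Fix $1\le p<\infty$, and let $e_k(r)=r^k/M(pk)^{1/p}$ be the monomials normalized in $L^p(\nu)$. We first find, for a weight that is not doubling, a short scale on which $e_k$ changes.

**Lemma 3.1.** *If $\omega$ is not doubling, then there are positive integers $N$ and $L$, with $N/L$ arbitrarily large, a set $E\subset(0,\rho)$ and a choice of sign such that:*

(a) $\|e_{N+i}-e_N\|_{L^p(\nu)}^p\le 3\sqrt{|i|/L}$ *for integers $|i|<L$;*

(b) $\int_Ee_N^p\,d\nu\ge\frac1{16}$;

(c) $e_{N\pm i}^p\le(\frac{31}{32})^{i/L}e_N^p$ *on $E$ whenever $i\ge L$ and $N\pm i\ge0$.*

*Proof.* The function $\Phi(x)=\log M(px)$ is convex. Put
$$\Delta(N,L)=\Phi(N+L)+\Phi(N-L)-2\Phi(N)=\sum_{|i|<L}(L-|i|)\,\Delta(N+i,1).$$
Suppose that, for some $0<c<1$, we had $\Delta(N,L)<1$ whenever $1\le L\le cN$. Then $\sum_{N\le k\le2N}\Delta(k,1)\lesssim1/N$, and hence $\sum_{k>N}\Delta(k,1)\lesssim1/N$. The slopes $\Phi(k+1)-\Phi(k)$ increase to $p\log\rho$, so $\rho=1$ and $\Phi(N)-\Phi(N+1)\lesssim1/N$. This gives $M(pN)\lesssim M(2pN)$. Since $M$ is decreasing, $\omega$ would be doubling.

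So $\Delta(N,L)\ge1$ for pairs with $N/L$ arbitrarily large. For each such $N$ take the least such $L$.

Consider the probability densities $f_k=e_k^p$ and their Hellinger distance $H(a,b)=\|\sqrt{f_a}-\sqrt{f_b}\|_{L^2(\nu)}$. It satisfies
$$H(a,b)^2\le\|f_a-f_b\|_{L^1(\nu)}\le2H(a,b).$$
Also, $H(a,b)^2=2(1-e^{-G(a,b)})$, where
$$G(a,b)=\frac{\Phi(a)+\Phi(b)}2-\Phi\Big(\frac{a+b}2\Big).$$
By convexity, $G(a,b)$ increases with the interval between $a$ and $b$.

For $0<|i|<L$, the convexity of $\Delta(N,\cdot)$ and the minimality of $L$ give
$$H(N,N+i)^2\le\Delta(N,|i|)\le\frac{|i|}{L-1}\le\frac{2|i|}L.$$
Since $|e_a-e_b|^p\le|f_a-f_b|$, this proves (a).

Next, $H(N-L,N+L)^2\ge2(1-e^{-1/2})>\frac34$. So $H(N,N\pm L)^2\ge\frac3{16}$ for one of the signs, and then
$$\int(f_N-f_{N\pm L})_+\,d\nu\ge\tfrac3{32}.$$
Put $E=\{f_{N\pm L}\le\frac{31}{32}f_N\}$. The complement of $E$ contributes at most $\frac1{32}$ to this integral, which proves (b). Finally, (c) holds because $k\mapsto\log f_k(r)=pk\log r-\Phi(k)$ is concave. $\square$

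For doubling weights we construct a projection explicitly.

**Proposition 3.2.** *If $\omega$ is doubling and $1\le p<\infty$, then there is a bounded projection of $L^p_\omega$ onto $b^p_\omega$.*

*Proof.* Let $\nu_1$ be the restriction of the measure $\widehat\nu\,d\nu$ to $[\frac12,1)$. Then $\widehat\nu_1\approx\widehat\nu^{\,2}$, so $\nu_1$ is doubling as well. Put
$$W(x)=\int t^{2x}d\nu_1(t),\qquad a(x)=1/W(x),\qquad m_t(k)=t^ka(k),$$
and define
$$(Qf)_r=\int T_{m_{rt}}f_t\,d\nu_1(t).$$
The function $a$ is increasing and $a(2x)\lesssim a(x)$, so it grows at most polynomially. Hence $Qf$ is harmonic for $f\in L^p_\omega$. Expanding in spherical harmonics, we see that $Qf=f$ for $f\in b^p_\omega$.

We claim that
$$\|m_t\|_{M_p}\lesssim\widehat\nu(t)^{-2},\qquad0\le t<1. \tag{3.2}$$
This is clear for $t\le1/e$, so let $t=e^{-u}$ with $0<u\le1$. For $j\ge1$, differentiation under the integral sign gives the two bounds
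$$|W^{(j)}(x)|\lesssim(1+x)^{1-j}|W'(x/2)|,\qquad|W^{(j)}(x)|\lesssim(1+x)^{-j}W(x/2).$$
Expand $a^{(j)}$ by the chain rule. In each term use the first bound for one factor and the second bound for the others. Since $W(x/2)\approx W(x)$, we get
$$|a^{(j)}(x)|\lesssim(1+x)^{1-j}a'(x/2).$$
Lemma 2.1 and an integration by parts now yield
$$\|m_t\|_{M_p}\lesssim\int_0^\infty e^{-ux/2}\big(ua(x)+a'(x/2)\big)dx\lesssim u\int_0^\infty e^{-ux/2}a(x)\,dx\lesssim a(1/u).$$
By (3.1), applied to $\nu_1$, this is (3.2).

It follows that
$$\|(Qf)_r\|_{L^p(S)}\lesssim\int_0^1\frac{\widehat\nu(t)}{\max(\widehat\nu(r),\widehat\nu(t))^2}\,\|f_t\|_{L^p(S)}\,d\nu(t).$$
The substitutions $x=\widehat\nu(r)$ and $y=\widehat\nu(t)$ turn $\nu$ into Lebesgue measure and the kernel into $y/\max(x,y)^2$. This kernel is homogeneous of degree $-1$, and
$$\int_0^\infty \frac{y^{1-1/p}}{\max(1,y)^{2}}\,dy<\infty.$$
So it defines a bounded operator on $L^p(0,\infty)$, and $Q$ is bounded. $\square$

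We can now prove the main result of this section.

**Theorem 3.3.** *Let $1\le p<\infty$, $p\ne2$, and let $\omega$ be a radial weight. The following are equivalent:*

(1) *$b^p_\omega$ is complemented in $L^p_\omega$;*

(2) *some bounded operator $Q:L^p_\omega\to b^p_\omega$ fixes every harmonic polynomial;*

(3) *$\omega$ is doubling; in particular, $\rho=1$.*

*Proof.* Clearly (1) implies (2), and (3) implies (1) by Proposition 3.2. Suppose that (2) holds and (3) fails.

Averaging over $SO(n)$, as in Rudin [17], we may assume that $Q$ commutes with rotations. The spaces $\mathcal H_k$ are irreducible and mutually inequivalent, and a harmonic function of type $\mathcal H_k$ is homogeneous of degree $k$. By Schur's lemma,
$$Q(\phi\otimes Y)=\ell_k(\phi)\,e_k\otimes Y,\qquad\phi\in L^p(\nu),\ Y\in\mathcal H_k,$$
where the functionals $\ell_k$ satisfy $\ell_k(e_k)=1$ and $\|\ell_k\|\le\|Q\|$.

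Take $N,L,E$ from Lemma 3.1 along a sequence on which $N/L\to\infty$ and the sign is constant. The operator
$$g\mapsto\int_E\big(Q(e_N\otimes g)\big)_r\,e_N(r)^{p-1}d\nu(r)$$
has norm at most $\|Q\|$ on $L^p(S)$. It equals $T_m$ with
$$m(k)=\ell_k(e_N)\int_Ee_ke_N^{p-1}d\nu .$$
Note that $|\ell_k(e_N)-1|\le\|Q\|\,\|e_k-e_N\|_{L^p(\nu)}$. So (a) and (b) provide $c\in(0,1)$, independent of $N$, such that
$$\operatorname{Re}m(N+i)\ge\tfrac1{32},\qquad|i|\le cL. \tag{3.3}$$
By (c), for the chosen sign,
$$|m(N\pm i)|\le\|Q\|\big(\tfrac{31}{32}\big)^{i/(pL)},\qquad i\ge L. \tag{3.4}$$

Put $h=h_0/L$, and pass to a subsequence on which the measures of Proposition 2.3 converge vaguely to some $\mu$. By (3.3) their real parts are nonnegative on $|\tau|\le ch_0$ and give mass at least $ch_0/64$ to $|\tau|\le ch_0/2$. Hence $\mu\ne0$.

The masses $|\mu|([\tau,\tau+1])$ are bounded, and by (3.4) they decay exponentially in one direction. So $\int e^{iz\tau}d\mu(\tau)$ is holomorphic in a strip adjacent to the real axis, with distributional boundary value $\widehat\mu$. By Proposition 2.3 this boundary value vanishes on an interval. The holomorphic function therefore vanishes identically [10, Theorem 3.1.15]. Thus $\mu=0$, a contradiction. $\square$

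## 4. THE HARMONIC FOCK PROJECTION

In this section we compare $P$ with a convolution operator on $\mathbb R^d$. Here $1\le p\le\infty$, and all operator norms are $L^p$ norms.

Let $\mathcal J(|u|)$ be the mean of $e^{iu\cdot\zeta}$ over the unit vectors $\zeta\in\mathbb R^d$, and let $\mathbb B$ be the unit ball of $\mathbb R^d$. For $R\ge1$ put
$$K_R(u)=R^{d-1}\mathcal J(R|u|).$$
Let $A_p(R)$ be the norm on $L^p(\mathbb B)$ of the operator with kernel $K_R(u-v)$, and put
$$A_p^*(R)=1+\sup_{1\le R'\le R}A_p(R').$$
Clearly $A_p=A_{p'}$ and $A_p^*(R)\lesssim R^{d-1}$. By scaling, the same kernel has norm $DA_p(DR)$ on $L^p(D\mathbb B)$.

We begin with a formula for $P$; a related contour integral is given in [8]. The reproducing kernel is
$$H(x,y)=\sum_{k\ge0}\frac{2(|x||y|)^k}{\Gamma(k+\lambda+1)}Z_k(\cos\theta),$$
where $\theta$ is the angle between $x$ and $y$. It is $O(e^{2|x||y|})$, so $Pf(x)=\int H(x,y)f(y)e^{-|y|^2}dy$ is defined on every $L^p_\alpha$.

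The function $e^{x_n}\mathcal J(|x'|)$ of $x=(x',x_n)$ is harmonic and axially symmetric. Evaluating its homogeneous expansion on the axis, we find
$$e^{X\cos\theta}\mathcal J(X\sin\theta)=\sum_{k\ge0}\frac{X^k}{k!}\frac{Z_k(\cos\theta)}{Z_k(1)}. \tag{4.1}$$
Let $E_X$ be the operator on $S$ with kernel $e^{-X(1-\cos\theta)}\mathcal J(X\sin\theta)$, and let
$$\mathcal D=\sum_{k\geq0}\frac{\Gamma(k+2\lambda)}{\Gamma(k+\lambda)}\,\Pi_k .$$
Writing $F=fe^{-|x|^2/2}$, we obtain from (2.1) and (4.1)
$$e^{-r^2/2}(Pf)_r=c\int_0^\infty e^{-(r-t)^2/2}\,\mathcal DE_{rt}F_t\;t^d\,dt. \tag{4.2}$$

The operator $\mathcal D$ is a fractional derivative of order $\lambda$. For holomorphic Fock spaces, Cho, Choe and Koo [3] express reproducing kernels through such Gamma quotients and exchange the quotients for powers of $1+|x|$. We need the following spherical form of that exchange.

**Lemma 4.1.** *Let $R$ be large, and let $E$ be an average of operators $E_X$ with $|X-R^2|\le3R$. Then*
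$$1+R^d\|\mathcal DE\|\approx1+R^{2d-1}\|E\|.$$

*Proof.* For $x\ge1$, the function $g(x)=\Gamma(x+2\lambda)/\Gamma(x+\lambda)$ satisfies $g(x)\approx x^\lambda$ and $|g^{(j)}(x)|\lesssim x^{\lambda-j}$. Take $\chi\in C_c^\infty(\frac14,4)$ equal to $1$ on $[\frac12,2]$. Since $2\lambda=d-1$, Lemma 2.1 shows that both multipliers
$$\chi(k/R^2)\big(R^{1-d}g(k)\big)^{\pm1}$$
are bounded in $M_p$, uniformly in $R$. By (4.1), the degrees outside $[R^2/2,2R^2]$ contribute to $E$ and to $\mathcal DE$ at most a constant times
$$\sum_{k\notin[R^2/2,\,2R^2]}(1+k)^\lambda\,\frac{e^{-X}X^k}{k!}\lesssim e^{-cR^2}.$$
The lemma follows. $\square$

For a smooth function $a(u,v)$ on $(2D\mathbb B)^2$, put
$$[a]_D=\max_{|\gamma|\le2d+1}D^{|\gamma|}\sup|\partial^\gamma a|.$$
After cutting $a$ off and expanding it in a Fourier integral, we see that
$$\text{multiplying a kernel by }a\text{ multiplies its norm on }L^p(D\mathbb B)\text{ by at most }C[a]_D. \tag{4.3}$$
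This allows us to perturb the argument of $K_R$.

**Lemma 4.2.** *Let $R,D\ge1$ and $0<\eta\le1$. Let $\varepsilon(u,v)$ be a smooth $\mathbb R^d$-valued function with $[\varepsilon]_D\le\eta/R$. Then the kernel*
$$K_R(u-v+\varepsilon(u,v))-K_R(u-v)$$
*has norm at most $C\eta D^dA_p^*(2DR)$ on $L^p(D\mathbb B)$.*

*Proof.* Take a radial $\varphi\in C_c^\infty(\mathbb B)$ whose Fourier transform equals $1$ on the unit sphere, and put $\varphi_R(u)=R^d\varphi(Ru)$. Then
$$K_R*\varphi_R=K_R. \tag{4.4}$$
So $\partial^\gamma K_R$ is the convolution of $K_R$ with $|\gamma|$ first derivatives of $\varphi_R$. If $1\le|\gamma|\le R$, the convolution of these derivatives is supported in $\mathbb B$ and has $L^1$ norm at most $(CR)^{|\gamma|}$. If $|\gamma|>R$, we use instead
$$|\partial^\gamma K_R|\le R^{d-1+|\gamma|}\le(CR)^{|\gamma|}.$$
In both cases the kernel $\partial^\gamma K_R(u-v)$ has norm at most $(CR)^{|\gamma|}D^dA_p^*(2DR)$ on $L^p(D\mathbb B)$.

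Now expand the entire function $K_R$ in its Taylor series about $u-v$, and apply (4.3) to each factor of $\varepsilon^\gamma$. The norm in question is at most
$$D^dA_p^*(2DR)\sum_{\gamma\ne0}\frac{(C\eta)^{|\gamma|}}{\gamma!}\lesssim\eta D^dA_p^*(2DR).\qquad\square$$

**Theorem 4.3.** *Let $1\le p\le\infty$, $s\ge0$, and let $\alpha$ be real. Then $P:L^p_{\alpha+s}\to L^p_\alpha$ is bounded if and only if $A_p(R)\lesssim R^s$ for $R\ge1$.*

*Proof.* We first write $E_X$ in the chart $\kappa_{1/R}$. The distance $\theta$ between the images of $u$ and $v$ satisfies $R\sin\theta=|\Lambda(u-v)|$, where $\Lambda$ is the positive square root of the matrix
$$\frac{I+R^{-2}(|u|^2I-uu^{T})}{(1+|u|^2/R^2)(1+|v|^2/R^2)}.$$
Hence $R^{2d-1}E_X$ has the kernel
$$a_X(u,v)\,K_R\big(u-v+\varepsilon_X(u,v)\big), \tag{4.5}$$
where
$$a_X=\frac{e^{-X(1-\cos\theta)}}{(1+|v|^2/R^2)^{n/2}},\qquad\varepsilon_X=(XR^{-2}\Lambda-I)(u-v).$$
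The matrix $\Lambda-I$ is a smooth function of $(u/R,v/R)$ that vanishes to second order at the origin. So, for $1\le D\le R$ and $X\le4R^2$,
$$[\varepsilon_X]_D\lesssim D^3R^{-2}+D\,|XR^{-2}-1|. \tag{4.6}$$

*Sufficiency.* Assume $A_p(R)\lesssim R^s$. Let $R$ be large and $X=R^2$. Using a smooth partition of unity in the variable $R^2(1-\cos\theta)$, split $R^{2d-1}E_X$ into a piece with $R\theta\lesssim1$, numbered $l=0$, and pieces with $R\theta\approx2^l$ for $l\geq1$. The pieces with $2^l>R^{1/4}$ together have a kernel of size $O(e^{-c\sqrt R})$.

Each remaining piece is supported in $\theta\lesssim2^l/R$. By a covering with bounded overlap and rotation invariance, it suffices to estimate it on the cap $\kappa_{1/R}(D\mathbb B)$ with $D=C2^l$. There it has the form (4.5), with an amplitude $a$ such that $[a]_D\lesssim e^{-c4^l}$. By (4.3), (4.6) and Lemma 4.2, its norm is at most $Ce^{-c4^l}D^{d+s}R^s$. Summing over $l$ gives $R^{2d-1}\|E_{R^2}\|\lesssim R^s$. By Lemma 4.1,
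$$\|\mathcal DE_X\|\lesssim(1+\sqrt X)^{s-d},\qquad X\ge0,$$
the case of bounded $X$ being immediate from (4.1).

We insert this bound in (4.2). The resulting radial kernel satisfies
$$\frac{(1+r)^\alpha}{(1+t)^{\alpha+s}}\,e^{-(r-t)^2/2}(1+\sqrt{rt})^{s-d}\lesssim\frac{e^{-(r-t)^2/4}}{(1+r+t)^{d}}.$$
The right side is symmetric, and its integral against $t^ddt$ is bounded in $r$. By Schur's test, $P$ is bounded.

*Necessity.* Assume that $P$ is bounded. Fix a small $\eta>0$ and let $R\ge1/\eta$ be large. Given $g\in L^p(S)$, apply (4.2) with $F_t=g$ for $R\le t\le R+\eta$ and $F_t=0$ otherwise. Integrating over $R\le r\le R+\eta$, we obtain
$$R^d\|\mathcal DE\|\le C_\eta R^s,$$
where $E$ is an average of the operators $E_{rt}$ with $r,t\in[R,R+\eta]$. By Lemma 4.1, $R^{2d-1}\|E\|\le C_\eta R^s$.

Now use (4.5) with $D=1$. By (4.6) we have $[\varepsilon_{rt}]_1\lesssim\eta/R$. So, by Lemma 4.2, the kernel of $R^{2d-1}E$ differs from $\bar a(u,v)K_R(u-v)$ by a kernel of norm at most $C\eta A_p^*(2R)$, where $\bar a$ is the corresponding average of the amplitudes $a_{rt}$. Since $[1/\bar a]_1\lesssim1$, we may divide by $\bar a$ using (4.3). After enlarging $C_\eta$ to cover bounded $R$, we get
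$$A_p^*(R)\le C_\eta R^s+C\eta\,A_p^*(2R),\qquad R\ge1,$$
with $C$ independent of $\eta$. Choose $\eta$ so that $C\eta\,2^{s+d}<1$. Iterating the inequality and using $A_p^*(R)\lesssim R^{d-1}$, we conclude that $A_p^*(R)\lesssim R^s$. $\square$

## 5. APPLICATIONS

### 5.1. Gaussian measures.

We first give the correct form of (1.1).

**Corollary 5.1.** *Let $n\geq3$, $1\le p<\infty$ and $\beta>0$. Then $P$ is bounded on $L^p(\mathbb R^n,e^{-\beta|x|^2}dx)$ if and only if $p=2$ and $\beta=1$.*

*Proof.* Suppose that the norm inequality holds for bounded functions of compact support, and extend $P$ by continuity. The truncations of a harmonic polynomial converge to it both in the given space and in $L^2(e^{-|x|^2}dx)$. So the extension fixes harmonic polynomials, and Theorem 3.3 forces $p=2$. The necessary condition $\beta=p/2$ from [22] then gives $\beta=1$. The converse is trivial. $\square$

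*Remark.* The corollary contradicts the assertion made in [22] for even $n\ge4$. In the estimate of the $L^1$ norm of the kernel in that paper, a number supplied by the mean value theorem is treated as a constant smaller than $1$. It depends on the variables, however, and tends to $1$.

The discrepancy can be checked directly when $n=4$. With $X=|x||y|$ we then have
$$H(x,y)=c\,e^{X\cos\theta}\,\frac{\sin(\theta+X\sin\theta)}{\sin\theta}.$$
Integration over $|y-x|\le1$ gives $\int|H(x,y)|e^{-|y|^2/2}dy\gtrsim|x|e^{|x|^2/2}$ for large $|x|$. So $P$ is unbounded on $L^1_0$.

### 5.2. The sharp loss.

We now combine Theorems 3.3 and 4.3 with classical estimates on $\mathbb R^d$.

**Theorem 5.2.** *Let $1\le p\le\infty$, $p\ne2$, and let $\alpha,s$ be real. If $P:L^p_{\alpha+s}\to L^p_\alpha$ is bounded, then $s>0$ and $s\ge\delta(p)$. The converse holds if $n=3$ or $|1/p-1/2|\ge1/n$.*

*Proof.* Boundedness for some $s\le0$ implies boundedness for $s=0$. So we may assume $s\ge0$ and use Theorem 4.3. Since $A_p=A_{p'}$, we may replace $p$ by $p'$ when convenient.

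Let $p<2$. Theorem 3.3 excludes $s=0$. By (4.4) and the asymptotics of Bessel functions,
$$A_p(R)\ge\frac{\|K_R\|_{L^p(\mathbb B)}}{\|\varphi_R\|_p}\gtrsim R^{\frac{d-1}2-\frac d{p'}}=R^{\delta(p)}.$$
This proves the necessity.

Next, let $1/p-1/2\ge1/(d+1)$. We use the $L^2$ trace inequality and then the Stein–Tomas restriction theorem [20, Chapter IX, §2]. For $f\in L^p(\mathbb B)$ they give
$$\|K_R*f\|_{L^p(\mathbb B)}\lesssim\|K_R*f\|_{L^2(\mathbb B)}\lesssim R^{\frac{d-1}2}\|\widehat f(R\,\cdot)\|_{L^2(\partial\mathbb B)}\lesssim R^{\delta(p)}\|f\|_p .$$

Finally, let $d=2$ and $p>4$. We use the Carleson–Sjölin estimate ([2]; see [19, §2.3]): a kernel $e^{\pm iR|u-v|}a(u,v)$, with $a$ smooth and compactly supported off the diagonal, has norm $O(R^{-2/p})$ on $L^p(\mathbb R^2)$. For $t\geq1$ we have $\mathcal J(t)=\sum_\pm e^{\pm it}a_\pm(t)$, where $a_\pm$ are symbols of order $-\frac12$. So, by scaling, the part of $K_R$ on $|u|\approx2^{-l}\ge1/R$ has norm $O\big(2^{-l}(2^{-l}R)^{\delta(p)}\big)$. The part on $|u|\lesssim1/R$ has norm $O(1/R)$. Thus $A_p(R)\lesssim R^{\delta(p)}$.

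Since $P$ is an orthogonal projection, Theorem 4.3 gives $A_2(R)\lesssim1$. Interpolation with exponents slightly larger than $4$ then yields $A_p(R)\lesssim R^s$ for $2<p\le4$ and every $s>0$. $\square$

### 5.3. Bochner–Riesz means.

Let $\delta_*(p)$ be the infimum of those $\delta>0$ for which $(1-|\xi|^2)_+^\delta$ is a Fourier multiplier of $L^p(\mathbb R^d)$. The Bochner–Riesz conjecture states that $\delta_*(p)=\max(\delta(p),0)$.

We use the standard reformulation in terms of thin annuli. The number $\delta_*(p)$ is also the infimum of those $s>0$ for which, with some integer $K$,
$$\big\|\varphi(\sqrt{-\Delta}-R)\big\|_{L^p(\mathbb R^d)\to L^p(\mathbb R^d)}\lesssim R^s\|\varphi\|_{C^K},\qquad\varphi\in C_c^\infty(-1,1),\ R\ge2. \tag{5.1}$$

**Corollary 5.3.** *For $1\le p\le\infty$ and $\alpha$ real, the infimum of those $s>0$ for which $P:L^p_{\alpha+s}\to L^p_\alpha$ is bounded equals $\delta_*(p)$.*

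*Proof.* Assume (5.1). The Fourier transform of $e^{-|u|^2/2}K_R(u)$ is a constant times the convolution of a Gaussian with the surface measure of $\{|\xi|=R\}$. It is radial, and it and each of its derivatives are $O(e^{-(|\xi|-R)^2/4})$. A partition of unity in $|\xi|$ shows that its multiplier norm is $O(R^s)$. Removing the Gaussian by (4.3), we get $A_p(R)\lesssim R^s$.

Conversely, assume $A_p(R)\lesssim R^s$ and let $\epsilon>0$. The kernel of the operator in (5.1) is
$$c\int\varphi(t-R)K_t(u)\,dt.$$
By scaling and (4.3), its smooth truncation to $|u|\lesssim R^\epsilon$ has norm $O(R^{\epsilon+(1+\epsilon)s}\|\varphi\|_\infty)$. The kernel is also $O(R^d|u|^{-K}\|\varphi\|_{C^K})$, so for large $K$ the remaining part has $L^1$ norm $O(\|\varphi\|_{C^K})$. Thus (5.1) holds for every exponent larger than $s$. The corollary now follows from Theorem 4.3. $\square$

A proof of the Bochner–Riesz conjecture on $\mathbb R^3$ has been announced in [13]. Granting it, the infimum in Corollary 5.3 equals $\max(\delta(p),0)$ for all $p$ when $n=4$ as well.

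### 5.4. Duality.

Let $b^p_\alpha$ be the space of harmonic functions in $L^p_\alpha$. The duality familiar from holomorphic Fock spaces fails for these spaces.

**Corollary 5.4.** *Let $1\le p<\infty$, $p\ne2$, and let $\alpha$ be real. Some bounded linear functional on $b^p_\alpha$ is not of the form*
$$u\mapsto\int_{\mathbb R^n}u\,\overline g\,e^{-|x|^2}dx\qquad\text{with }g\in b^{p'}_{-\alpha}.$$

*Proof.* Every $f\in L^{p'}_{-\alpha}$ defines a bounded functional on $b^p_\alpha$ through this pairing. If $g\in b^{p'}_{-\alpha}$ represents that functional, then testing on homogeneous harmonic polynomials gives $g=Pf$. So if every functional were representable, $P$ would map $L^{p'}_{-\alpha}$ into itself. It would then be bounded there by the closed graph theorem, contrary to Theorem 5.2. $\square$
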